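\documentclass[11pt]{article}
\usepackage{a4}
\usepackage{amsthm, amsmath, amsfonts}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}

\title{Counting corners in locally Hamiltonian graphs and maximal graphs on a surface}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\maketitle

\begin{abstract}
Davies and Thomassen, extending a theorem of Skupie\'n, showed that a connected locally Hamiltonian graph on $n\ge 3$ vertices, with multiple edges allowed, has at least $3n-6$ edges, and that the extremal graphs are the triangulations of the sphere. We give a short proof by ordering the vertices greedily and counting pairs of consecutive edges. The same count yields the extremal graphs, and with them the full description by Davies and Thomassen of the edge-maximal embeddings with fewest edges.
\end{abstract}

\section{Introduction}

Kainen \cite{kainen} asked in 1974 how far an edge-maximal graph embeddable in a given surface can be from triangulating it. McDiarmid and Wood \cite{mw} considered also the version in which the embedding is fixed, and showed that on a surface of Euler genus $g$ the number of missing edges is $O(g)$. Their proof uses the observation that an edge-maximal embedded graph is locally Hamiltonian.

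Davies and Thomassen \cite{dt} found the sharp answer for fixed embeddings. On any surface, compact or not, an edge-maximal embedded graph with $n\ge 3$ vertices has at least $3n-6$ edges, and if it has no more, then it is isomorphic to a triangulation of the sphere. They derived this from the same statement for connected locally Hamiltonian graphs. For simple graphs that statement is due to Skupie\'n \cite{skupien}, whose argument was completed and extended to multiple edges in \cite{dt}. The proof in \cite{dt} deletes a vertex of degree at most 5, chosen by six successive extremal conditions, and treats the degrees $2,3,4,5$ separately with the help of a lemma on short separating cycles in planar triangulations.

In this paper we prove both results by counting. A corner is a pair of consecutive edges at a vertex. Order the vertices so that each but the first has an earlier neighbour. Then at least $2n-4$ corners have exactly one edge leading to an earlier vertex. If the ordering is chosen greedily, at least as many corners have both edges leading to earlier vertices. Each edge is counted twice, so the number of edges is at least $\frac32(2n-4)=3n-6$. When equality holds in a simple graph, the corners fit together in threes to form the faces of a sphere. A multiple edge splits an extremal graph into smaller ones.

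Counting the triangles in which a vertex has the middle height is the basis of Banchoff's critical point theory for polyhedral surfaces \cite{banchoff}, and our mixed corners are modelled on it. In a locally Hamiltonian graph, however, a triangle may form a corner at one of its vertices and not at the other two. The greedy ordering is what overcomes this. The deduction of the result on embeddings in Section 4 follows \cite{dt}, except that we get the cyclic orderings directly from our construction.

\section{Preliminaries}

Graphs are finite and loopless, and multiple edges are allowed unless the graph is called \emph{simple}. A \emph{surface} is a connected Hausdorff space locally homeomorphic to the plane. A graph \emph{triangulates the sphere} if it has an embedding there in which all face boundaries are 3-cycles. By Euler's formula, such a graph on $n$ vertices has $3n-6$ edges. We shall use the classical fact that a compact surface of Euler characteristic 2 is a sphere, see \cite{mt}.

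Following \cite{dt}, a \emph{Hamiltonian ordering} at a vertex $v$ is a cyclic ordering $e_1,\dots,e_d$ of the edges at $v$ such that, for each $i$ modulo $d$, the ends of $e_i$ and $e_{i+1}$ other than $v$ are equal or adjacent. A graph is \emph{locally Hamiltonian} if there is such an ordering at every vertex.

Let $G$ be a connected locally Hamiltonian graph with $n\ge3$ vertices, and fix a Hamiltonian ordering at each vertex. The neighbours of any vertex $v$ induce a connected subgraph, so $G-v$ is connected. In particular, every vertex has at least two neighbours.

The $d$ ordered pairs $(e_i,e_{i+1})$ are the \emph{corners} at $v$. The \emph{ends} of such a corner are the ends of $e_i$ and $e_{i+1}$ other than $v$, and the corner is \emph{degenerate} if they coincide. Each edge at $v$ lies in exactly two corners at $v$.

A non-empty set of vertices is \emph{connected} if it induces a connected subgraph. An ordering $v_1,\dots,v_n$ of $V(G)$ is \emph{connected} if each vertex except $v_1$ has an earlier neighbour. Given such an ordering, a corner at $v$ is a \emph{peak} if both of its ends are earlier than $v$, and is \emph{mixed} if one end is earlier and the other is later.

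\begin{lemma}\label{mixed}
Let $v_1,\dots,v_n$ be a connected ordering of $V(G)$. For $i\ge2$, let $k_i$ be the number of components of $G-\{v_1,\dots,v_i\}$ that contain a neighbour of $v_i$. Then there are at least $2k_i$ mixed corners at $v_i$, and $k_2+\dots+k_n=n-2$.
\end{lemma}

\begin{proof}
Let $C$ be one of these $k_i$ components. The cyclic ordering at $v_i$ contains an edge to $C$ and an edge to an earlier vertex, so at least two corners at $v_i$ have exactly one end in $C$. The other end of such a corner has a neighbour in $C$, and is therefore earlier than $v_i$. Thus each component gives two mixed corners of its own.

Now build $G-v_1$ from the empty graph by adding $v_n,v_{n-1},\dots,v_2$ in turn. Adding $v_i$ changes the number of components by $1-k_i$. As $G-v_1$ is connected, $\sum_{i=2}^n(1-k_i)=1$.
\end{proof}

\section{Sparse locally Hamiltonian graphs}

We now prove Theorem 2 of \cite{dt}, with an addition for simple graphs that will be used in Section 4.

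\begin{theorem}\label{main}
If a connected locally Hamiltonian graph $G$ has $n\ge3$ vertices and $m\le 3n-6$ edges, then $m=3n-6$ and $G$ triangulates the sphere. If $G$ is simple, the triangulation can be chosen so that the cyclic orderings of the edges around the vertices are, up to reversal, any prescribed Hamiltonian orderings.
\end{theorem}

\begin{proof}
Fix the Hamiltonian orderings. We use induction on $n$, although the induction hypothesis is needed only for multiple edges, in the last step.

\medskip\noindent\emph{The number of edges.}
For $S\subseteq V(G)$, define a directed multigraph $D(S)$ on $V(G)\setminus S$ as follows. For each corner at a vertex $y\notin S$ with one end in $S$ and the other end $z\notin S$, draw an arc from $y$ to $z$. Let $f(S,v)$ be the indegree minus the outdegree of $v$ in $D(S)$. Both ends of every arc have a neighbour in $S$, so
\begin{equation}\label{zero}
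\text{the numbers $f(S,v)$ sum to zero over the neighbours $v\notin S$ of $S$,}
\end{equation}
and $f(S,v)=0$ for all other $v\notin S$.

Consider any connected ordering $v_1,\dots,v_n$, and put $S_i=\{v_1,\dots,v_{i-1}\}$. Suppose there are $s$ mixed corners and $p$ peaks, and that $q$ of the peaks are degenerate. Each edge lies in two corners at its later end, so $2m=2p+s$. In $D(S_i)$, the arcs leaving $v_i$ correspond to the mixed corners at $v_i$, and the arcs entering $v_i$ correspond to the non-degenerate peaks whose later end is $v_i$. Hence $\sum_i f(S_i,v_i)=p-q-s$, and so
\begin{equation}\label{count}
m=\tfrac32 s+q+\sum_{i=1}^n f(S_i,v_i).
\end{equation}
By Lemma \ref{mixed}, $\frac32 s\ge 3n-6\ge m$. So the sum in \eqref{count} is never positive.

We claim that
\begin{equation}\label{balance}
f(S,v)=0\quad\text{for every connected set $S$ and every $v\notin S$.}
\end{equation}
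Otherwise, let $S$ be a smallest connected set for which this fails. Form a connected ordering by first listing the vertices of $S$ and then choosing, at each further step $i$, a neighbour $v_i\notin S_i$ of $S_i$ that maximises $f(S_i,v_i)$. The terms $f(S_i,v_i)$ with $i\le|S|$ vanish, by the minimality of $S$ and because $D(\emptyset)$ has no arcs. By \eqref{zero}, the next term is positive and all later ones are non-negative. So the sum in \eqref{count} is positive, a contradiction.

Now \eqref{count} reads $m=\frac32s+q$. Hence $m=3n-6$, and every connected ordering has $q=0$ and $s=2n-4$. By Lemma \ref{mixed}, it then has exactly $2k_i$ mixed corners at $v_i$ for each $i\ge2$.

\medskip\noindent\emph{Simple graphs.}
Suppose that $G$ is simple, so that no corner is degenerate. For a 3-cycle $xyz$, let $c_x$ be the number of corners at $x$ with ends $y,z$, and define $c_y,c_z$ similarly. The arcs of $D(\{x,y\})$ are those of $D(\{x\})-y$ together with those of $D(\{y\})-x$. In $D(\{x\})$ there are $c_y$ arcs from $y$ to $z$ and $c_z$ arcs from $z$ to $y$, and similarly with $x$ and $y$ interchanged. So \eqref{balance} gives
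\[
0=f(\{x\},z)+f(\{y\},z)-f(\{x,y\},z)=(c_y-c_z)+(c_x-c_z).
\]
By symmetry each of $c_x,c_y,c_z$ is the average of the other two, so they are equal. Attach this number of discs to $G$ along $xyz$, and do the same for every 3-cycle.

The discs containing a vertex $v$ now correspond one-to-one to the corners at $v$. Hence each edge lies on exactly two discs, and the discs at $v$ form a single cycle around $v$, following its Hamiltonian ordering. So we have built a compact surface, triangulated by $G$. There are $2m$ corners and thus $2m/3$ discs. The Euler characteristic is $n-m+2m/3=2$, and the surface is a sphere.

\medskip\noindent\emph{Multiple edges.}
Suppose finally that $u$ and $v$ are joined by exactly $k\ge2$ edges, and take a connected ordering with $v_1=u$ and $v_2=v$. As $q=0$, no two of these edges are consecutive at $v$. So there are $2k$ mixed corners at $v$, and $k_2=k$. Since $G-u$ is connected, every component of $G-u-v$ contains a neighbour of $v$. Thus there are exactly $k$ components $C_1,\dots,C_k$. The edges to $u$ cut the ordering at $v$ into $k$ intervals, each leading into a single component. Hence the edges from $v$ to each $C_j$ form one such interval. By symmetry the same holds at $u$.

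Let $G_j$ consist of $C_j$, the vertices $u,v$, their edges to $C_j$, and the $j$th edge between $u$ and $v$. This graph is connected and locally Hamiltonian: the vertices of $C_j$ keep their orderings, and at $u$ and $v$ we close up the interval of $C_j$ with the edge $uv$. Let $G_j$ have $n_j$ vertices and $m_j$ edges. Then $3\le n_j<n$, so $m_j\ge 3(n_j-2)$ by induction. But
\[
\sum_j m_j=m=3(n-2)=\sum_j 3(n_j-2).
\]
So equality holds for each $j$, and by induction each $G_j$ triangulates a sphere. Slit each of these spheres along $uv$ to get a disc bounded by two edges between $u$ and $v$. Gluing the $k$ discs side by side in a cycle, matching the copies of $u$ and of $v$, gives a sphere triangulated by $G$.
\end{proof}

\section{Maximal embedded graphs with fewest edges}

An embedding $G^*$ of a graph $G$ on a surface $\Sigma$ is \emph{edge-maximal} if no two non-adjacent vertices are joined by a simple arc in $\Sigma$ that meets $G^*$ only in its ends. Its \emph{faces} are the components of $\Sigma\setminus G^*$. We use the usual local picture of an embedded graph \cite{mt}: the edges at a vertex divide a small disc around it into \emph{sectors}, one for each pair of consecutive edges, and a thin strip runs along each side of each edge from a sector at one end to a sector at the other. The following is Theorem 3 of \cite{dt}.

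\begin{theorem}\label{embedded}
Suppose that a graph $G$ with $n\ge3$ vertices and at most $3n-6$ edges has an edge-maximal embedding $G^*$ on a surface $\Sigma$, not necessarily compact. Then $G$ has exactly $3n-6$ edges and has an embedding $G^{**}$ that triangulates the sphere.

If $G$ is simple, the cyclic orderings of the edges around each vertex in $G^*$ and in $G^{**}$ agree up to reversal. If moreover $n\ge4$ and $G$ contains no $K_4$, then $G^*$ arises from $G^{**}$ by replacing each face with a surface having the same boundary.
\end{theorem}

\begin{proof}
Any two vertices on the boundary of a face can be joined by a simple arc through that face, so they are adjacent. It follows that the cyclic ordering around each vertex in $G^*$ is a Hamiltonian ordering. It also follows that $G$ is connected, since otherwise an arc in $\Sigma$ between two components would cross a face with vertices of two different components on its boundary. Theorem \ref{main}, applied to these orderings, gives $G^{**}$ and all assertions but the last.

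Suppose now that $G$ is simple, has no $K_4$, and $n\ge4$. The sectors of $G^*$ correspond to the corners, which are the same in $G^*$ and $G^{**}$. As $n\ge 4$, no 3-cycle bounds two faces of $G^{**}$. So the corners are partitioned into triples, one for each face of $G^{**}$, and different triples lie on different 3-cycles.

Let $F$ be a face of $G^*$. It contains a sector, say of a corner at $x$ with ends $y,z$. The vertices on the boundary of $F$ are pairwise adjacent and $G$ has no $K_4$, so these vertices are just $x,y,z$. Hence $F$ contains no sectors other than the three on the 3-cycle $xyz$. It contains all three, since the strips along $xy$ and $xz$ lead within $F$ to sectors at $y$ and at $z$. Thus $F$ has the single boundary walk $xyzx$. Every sector lies in exactly one face, so the faces of $G^*$ correspond one-to-one to those of $G^{**}$, with the same boundaries. This proves the last assertion.
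\end{proof}

\end{document}
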